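\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QED}{\quad\mbox{\rule[-1.5pt]{6pt}{10pt}}\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{remarks}[claim]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theclaim}{\arabic{section}.\arabic{claim}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Sharp Decay Laws for a Model of\\ Interband Radiative Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

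\begin{quote}
{\small We study the model of interband transition of Dittrich, Exner and
Hirokawa without assuming analyticity. For any square integrable formfactor
and any coupling $\kappa$ we define a resonance and determine, up to absolute
constant factors, the time-uniform distance between the exact state and the
best Weisskopf--Wigner state. This yields a necessary and sufficient condition
for the golden-rule solution to be accurate at all times. We then ask when the
decay amplitude is exponential up to $O(\kappa^2(1+t)^{-\alpha})$. It is
necessary that second-order perturbation theory obey the corresponding bound.
For a positive golden-rule rate this is sufficient for all formfactors exactly
when $\alpha>2$, and for all those with an ultraviolet cut-off exactly when
$\alpha>1$. Under the original hypotheses the error $O(\kappa^2/t)$ improves to
the optimal $O(\kappa^2(1+t)^{-2})$. Finally, we give one formula which
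contains both the exponential and the power-like tail and holds at all times.}
\end{quote}

\section{Introduction}

The exponential law of spontaneous emission was derived by Weisskopf and Wigner
\cite{WW}, and the model of Friedrichs \cite{Fr} has been the standard place to
test it. For dilation analytic Hamiltonians Hunziker \cite{Hu} proved that the
decay amplitude differs from an exponential by $O(\kappa^2)$ uniformly in time,
$\kappa$ being the coupling constant. Analyticity was later traded for finite
smoothness \cite{Ki,SW,CS,CGH,BCRF}. For states cut off in energy, Costin and
Soffer \cite{CS} obtained a remainder $O(\kappa^2t^{-\alpha})$ from local decay
of order $t^{-\alpha-2}$, with no lower bound on the width. Cattaneo, Graf and
Hunziker \cite{CGH} obtained such a remainder, for integer $\alpha$, from
$\alpha+2$ derivatives of the self-energy.

At lower regularity, a coupling density which is H\"older continuous of order
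$\theta$ gives an error $O(\kappa^{2\theta'})$ for every $\theta'<\theta$; see
\cite{JN} and the recent paper \cite{AP}. The Breit--Wigner line shape was
revisited in \cite{BMSS}, and the failure of the exponential law near a
threshold is described in \cite{DJN}. The whole state, emitted photon included,
was treated by Derezi\'nski and De Roeck \cite{DD} on the time scale
$\kappa^{-2}$, for formfactors continuous at the unperturbed energy. Many of
these works concern Hamiltonians more general than ours. The conditions they
give for the exponential law are sufficient ones, and we are not aware of
criteria of the necessary and sufficient kind proved below.

Dittrich, Exner and Hirokawa \cite{DEH} introduced a model in which a whole
spectral band decays into a lower one by emitting a photon. Under nine
hypotheses, which include analyticity of the formfactor, they proved that the
decay amplitude at the energy $x$ satisfies
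\begin{equation}\label{DEH}
|\UU(t,x)-A(x,\kappa)e^{-i\zeta(x,\kappa)t}|\le C\kappa^2/t ,
\end{equation}
where $\zeta$ is a pole of the continued resolvent \cite[Thm~5.5]{DEH}. Adding
four more hypotheses they found a power-like tail at fixed $\kappa$
\cite[Thm~6.8]{DEH}. We are going to determine what such laws really require,
and how accurate they are.

Our first main result, Theorem~\ref{twosided}, has no hypothesis beyond those
which define the Hamiltonian. It bounds the error of the Weisskopf--Wigner
solution from above and from below by one explicit integral, and it covers
strong coupling, thresholds and discontinuous formfactors alike. The second
one, Theorem~\ref{equiv}, characterizes the validity of (\ref{DEH}) with
$(1+t)^{-\alpha}$ in place of $1/t$. Proposition~\ref{sharp} gives
counterexamples for every $\alpha\ge0$ outside the ranges stated in the
abstract.

Some tools come from elsewhere. Our resonance is the conformal barycenter
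\cite{DE} of the spectral measure, and its uniqueness follows from an estimate
used by Biane \cite{Bi} in free probability. The passage from the formfactor to
the spectral measure is a step of the Schur algorithm. Comparing a measure with
its Schur function is an idea of Khrushchev \cite{Kh}, and the identity
(\ref{dBR}) belongs to the theory of de Branges--Rovnyak spaces \cite{Sa}. The
algebra of Section~V and the computation of the tail follow the methods of
renewal theory \cite{CNW}. What we need of these is proved below.

The paper is arranged as follows. Section~II reduces the model to its fibres.
In Section~III we construct the resonance and represent the resolvent by a
Schur function, and in Section~IV we prove the two-sided estimate. Section~V
treats remainders which decay in time and improves (\ref{DEH}). Section~VI
joins the exponential to the tail and locates the transition between them.

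\section{The model and its fibres}

Let $I_0$ and $I_1$ be the lower and the upper band, both compact intervals,
and let $\nu\ge0$ be the photon threshold. The state space of \cite{DEH} is
$$ L^2(I_1,w_1(x)\,dx)\oplus
L^2(I_0\times[\nu,\infty),w_0(y)\omega(z)\,dy\,dz) , $$
on which $H_0$ multiplies the components by $x$ and $y+z$. The Hamiltonian is
$H=H_0+\kappa(L+L^*)$, where $L$ maps the first summand to the second by
$(Lf)(y,z)=\lambda(y,z)f(u(y))$. We take $\kappa>0$ and keep the two
assumptions which define the model:
\begin{description}
\item{\em (a1)} $u:I_0\to I_1$ is a $C^1$-diffeomorphism;
\item{\em (a2)} $\int|\lambda(y,z)|^2\omega(z)\,dz$ and
$\varrho(x):=w_0(y)/(|u'(y)|w_1(x))$, with $y=u^{-1}(x)$, are bounded.
\end{description}
Put $s_x=y+\nu$ and define the coupling density
$$ v_x(s)=\varrho(x)|\lambda(y,s-y)|^2\omega(s-y)\quad(s\ge s_x),\qquad
v_x(s)=0\quad(s<s_x). $$
We pass to the variables $x=u(y)$, $s=y+z$ and absorb the weights and the phase
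of $\lambda$ into the wavefunction. Then $H$ becomes the restriction to a
reducing subspace of the direct integral over $I_1$ of the operators
$$ h(c,g)=\Big(xc+\int\phi g\,ds,\ sg+c\phi\Big),\qquad
\phi:=\kappa\sqrt{v_x}, $$
acting in $\C\oplus L^2(\R)$. Let $e=(1,0)$. An excited state $(\psi_0,0)$
evolves in the fibre over $x$ as $\psi_0(x)\Psi(t)$, where
\begin{equation}\label{state}
\Psi(t)=e^{-iht}e=(\UU(t),g_t),\qquad
g_t(s)=-i\phi(s)\int_0^te^{-is(t-\tau)}\UU(\tau)\,d\tau .
\end{equation}
Here $\UU(t)=\UU(t,x)$ is the amplitude in (\ref{DEH}). Unless stated
otherwise, $x$ is fixed and $v=v_x$ is an arbitrary non-negative integrable
function.

For $\Im\zeta\le0$ the Weisskopf--Wigner state is the unit vector
$$ \Psi_\zeta(t)=\Big(e^{-i\zeta t},\ \sqrt{|\Im\zeta|/\pi}\;
\frac{e^{-ist}-e^{-i\zeta t}}{s-\zeta}\Big),\qquad t\ge0 , $$
which describes exponential decay with emission of a Lorentzian line. We
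measure its error by
$$ \EE(\zeta):=\sup_{t\ge0}\|\Psi(t)-\Psi_\zeta(t)\| . $$

\section{The resolvent and the resonance}

Let $\mu$ be the spectral measure of $h$ in the state $e$, and put
$$ F(z)=\int\frac{v(s)\,ds}{s-z},\qquad
r(z)=\frac1{x-z-\kappa^2F(z)} . $$
Solving the resolvent equation one finds, for $\Im z\neq0$,
\begin{equation}\label{res}
(h-z)^{-1}e=r(z)\Big(1,-\frac{\phi}{s-z}\Big),\qquad
r(z)=\int\frac{d\mu(s)}{s-z}.
\end{equation}
Usually a resonance is a zero of the continuation of $1/r$. We evaluate $F$ at
the reflected point instead, so that no continuation is needed. Some statements
will use the golden-rule condition
\begin{description}
\item{\em (b1)} the limit $F_0=F(x+i0)$ exists and $\Im F_0>0$.
\end{description}

\begin{proposition}\label{reson}
There is exactly one $\zeta_*$ with $\Im\zeta_*\le0$ such that
\begin{equation}\label{zstar}
\zeta_*=x-\kappa^2F(\bar\zeta_*),\qquad
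\kappa^2\int\frac{v(s)\,ds}{|s-\zeta_*|^2}\le1 .
\end{equation}
If $\Im\zeta_*<0$, the first relation implies equality in the second. Under
(b1), $\zeta_*=x-\kappa^2F_0+o(\kappa^2)$ as $\kappa\to0$.
\end{proposition}
{\sl Proof:} The claim about equality is the imaginary part of the equation.
For $\delta>0$ the map $w\mapsto x+i\delta-\kappa^2\overline{F(w)}$ sends the
half-plane $\Im w\ge\delta$ into a bounded part of itself, so by Brouwer's
theorem it has a fixed point $w_\delta$. Taking imaginary parts we get
$\|\phi/(s-w_\delta)\|<1$, and hence $\kappa^2|F(w_\delta)|\le\|\phi\|$. Along a
sequence $\delta\to0$ we thus have $w_\delta\to w$ and
$\phi/(s-w_\delta)\to\phi/(s-w)$ weakly. Then $\bar w$ solves (\ref{zstar}).

If $\bar w$ and $\bar w'$ are different solutions, subtraction gives
$$ \Big|\int\frac{\phi^2\,ds}{(s-w)(s-w')}\Big|=1 . $$
This is equality in the Schwarz inequality for $\phi/(s-\bar w)$ and
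$\phi/(s-w')$. It forces $\bar w=w'$, so the two points are real and equal, a
contradiction.

Under (b1), Vitali's theorem gives $F(x+\kappa^2z)\to F_0$ locally uniformly in
the upper half-plane $\C_+$. Hence for small $\kappa$ the map
$z\mapsto-\overline{F(x+\kappa^2z)}$ has a fixed point in any prescribed disc
around $-\bar F_0$, which proves the last claim. \QED

We write $\gamma=-\Im\zeta_*$ and $w=\bar\zeta_*$. The quantity which governs
the decay is
\begin{equation}\label{Delta}
\Delta^2:=\int_\R
\frac{\big(\kappa\sqrt{v(s)}-\sqrt{\gamma/\pi}\,\big)^2}{|s-\zeta_*|^2}\,ds .
\end{equation}
It measures how far the formfactor is from being flat across the emitted line.
If $\gamma=0$, then $(1,-\phi/(s-\zeta_*))$ is an eigenvector of $h$, and
\begin{equation}\label{atom}
\mu(\{\zeta_*\})=(1+\Delta^2)^{-1},\qquad\Delta\le1 .
\end{equation}

In the rest of this section $\gamma>0$. Let $m_\zeta$ be the Cauchy probability
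measure $\pi^{-1}|\Im\zeta|\,|s-\zeta|^{-2}ds$, understood as the Dirac measure
for real $\zeta$, and put
$$ m=m_{\zeta_*},\qquad d\sigma=\frac{\phi^2\,ds}{|s-w|^2},\qquad
b(z)=\frac{z-w}{z-\bar w} . $$
By Proposition~\ref{reson}, $\sigma$ is a probability measure. The map $b$
carries $\C_+$ to the unit disc and $m$ to normalized arc length. Call $f$ a
Schur function if it is holomorphic in $\C_+$, $|f|<1$ and $f(w)=0$. The
Herglotz formula
\begin{equation}\label{herg}
\frac{1+f(z)}{1-f(z)}=\int\frac{b(s)+b(z)}{b(s)-b(z)}\,d\mu_f(s)
\end{equation}
is a bijection between Schur functions and probability measures $\mu_f$ on
$\R\cup\{\infty\}$. By Fatou's theorem the absolutely continuous part of
$\mu_f$ is $(1-|f|^2)|1-f|^{-2}dm$.

\begin{lemma}\label{schur}
If $\sigma=\mu_f$, then $\mu=\mu_{bf}$ and
\begin{equation}\label{rf}
r(z)=\frac{1-f(z)}{(\bar w-z)(1-b(z)f(z))},\qquad z\in\C_+ .
\end{equation}
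\end{lemma}
{\sl Proof:} The kernel in (\ref{herg}), multiplied by $i\gamma$, equals
$$ \frac{|s-w|^2}{s-z}-(s-\Re w)=z-\Re w+\frac{(z-w)(z-\bar w)}{s-z} . $$
Integrating the first form against $\sigma$ and using
$\kappa^2\Im F(w)=\gamma$ we get
\begin{equation}\label{Ff}
\kappa^2(F(z)-F(w))=i\gamma\Big(\frac{1+f(z)}{1-f(z)}-1\Big).
\end{equation}
Since $1/r(z)=\bar w-z-\kappa^2(F(z)-F(w))$, this gives (\ref{rf}). The
integral of the second form against $\mu$ is
$z-\Re w+(z-w)(z-\bar w)r(z)$, which by (\ref{rf}) equals
$i\gamma(1+bf)/(1-bf)$. \QED

The point of the lemma is that $f$ and $bf$ have the same modulus on $\R$. To
use this we need the Hellinger metric,
$d(\mu_1,\mu_2)^2=\int(\sqrt{d\mu_1}-\sqrt{d\mu_2})^2$. For probability
measures it is related to the total variation by
$d^2\le\|\mu_1-\mu_2\|\le2d$. Notice that $d(\sigma,m)=\Delta$. Let $P$ be the
orthogonal projection of $L^2(m)$ onto the closed span of $1,b,b^2,\dots$

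\begin{lemma}\label{clark}
Let $f$ be any Schur function, $\epsilon=\|f\|_{L^2(m)}$, and
$1+\eta=\sqrt{1-|f|^2}/|1-f|$. Then
\begin{description}
\item{(i)} $\epsilon/2\le d(\mu_f,m)\le\sqrt5\,\epsilon$;
\item{(ii)} $\|\mu_f-m-2(\Re f)\,m\|\le6\epsilon^2$;
\item{(iii)} if $\psi$ is a polynomial in $b$ with $|\psi|\le1$ on $\R$, the
polynomial $\psi_f=P(\bar f\psi)$ satisfies
$$ \|(\psi-\psi_f)(1+\eta)-\psi\|_{L^2(m)}\le\sqrt{10}\,\epsilon,\qquad
\|\psi_f\|_{L^2(\mu_f)}\le(\sqrt5+\sqrt{10})\,\epsilon . $$
\end{description}
\end{lemma}
{\sl Proof:} Write $d=d(\mu_f,m)$, and let $\mu^s$ be the singular part of
$\mu_f$. Norms without a subscript refer to $L^2(m)$ for functions. We have
$d^2=-2\int\eta\,dm=\|\eta\|^2+\|\mu^s\|$ and $\int f\,dm=\int f^2dm=0$.

(i) Put $q=|1-f|^2$. From $q^{-1/2}\ge1-(q-1)/2$ and
$\sqrt{1-|f|^2}\ge1-|f|^2$ we obtain
\begin{equation}\label{eta}
\eta\ge\Re f-\tfrac52|f|^2 ,
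\end{equation}
so $d^2\le5\epsilon^2$. On the other hand $\|(1+\eta)(1-f)\|^2=1-\epsilon^2$
and $\|\Re f\|^2=\epsilon^2/2$, hence
$$ 1-\frac{\epsilon^2}2\ge\Re\int(1+\eta)(1-f)\,dm
\ge1-\frac{d^2}2-\frac{d\epsilon}{\sqrt2} . $$
This implies $\epsilon\le2d$.

(ii) The measure in question has total mass zero and a non-negative singular
part. Its density with respect to $m$ is
$$ (1-|f|^2)/q+q-2-|f|^2\ge2\sqrt{1-|f|^2}-2-|f|^2\ge-3|f|^2 . $$

(iii) The kernels $k_z=(1-\overline{b(z)}\,b)^{-1}$ satisfy
$P(\bar fk_z)=\overline{f(z)}k_z$, and (\ref{herg}) gives
$$ (1-\overline{f(z)})(1-f(z'))\int k_z\overline{k_{z'}}\,d\mu_f
=(1-\overline{f(z)}f(z'))\int k_z\overline{k_{z'}}\,dm . $$
Comparing Taylor coefficients in $\overline{b(z)}$ and $b(z')$ we find
\begin{equation}\label{dBR}
\|\psi-\psi_f\|^2_{L^2(\mu_f)}=\|\psi\|^2-\|\psi_f\|^2 .
\end{equation}
Let
$N^2=\|(\psi-\psi_f)(1+\eta)-\psi\|^2+\|\psi-\psi_f\|^2_{L^2(\mu^s)}$. We expand
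the square and use (\ref{dBR}), (\ref{eta}), $\|\psi_f\|\le\epsilon$ and
$\int\bar\psi\psi_f\,dm=\int|\psi|^2\bar f\,dm$. The result is
$$ N^2\le-2\int|\psi|^2(\eta-\Re f)\,dm+2\|\psi_f\|\,\|\eta\|
\le(5+2\sqrt5)\epsilon^2\le10\epsilon^2 . $$
Finally, in $L^2(m)\oplus L^2(\mu^s)$ the vector $(\psi_f(1+\eta),\psi_f)$ lies
at the distance $N$ from $(\psi\eta,\psi)$, whose norm is at most $d$. \QED

\section{Decay of excited states}

The first-order correction to the exponential amplitude will be
$$ \Lambda(t):=\int_\R\frac{e^{-ist}-e^{-i\zeta_*t}}{(s-\zeta_*)^2}
\Big(\kappa^2v(s)-\frac\gamma\pi\Big)\,ds . $$

\begin{theorem}\label{twosided}
For every non-negative $v\in L^1(\R)$, every $x$ and every $\kappa>0$,
\begin{equation}\label{main}
\frac\Delta{25}\le\inf_{\Im\zeta\le0}\EE(\zeta)\le\EE(\zeta_*)\le35\,\Delta ,
\end{equation}
and for all $t\ge0$,
\begin{equation}\label{ampl}
|\UU(t)-e^{-i\zeta_*t}-\Lambda(t)|\le96\,\Delta^2 .
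\end{equation}
\end{theorem}
{\sl Proof:} We first show that
\begin{equation}\label{low}
\EE(\zeta)\ge d(\mu,m_\zeta) .
\end{equation}
Both states are unit vectors, so it is enough to bound the Abel limit of
$(\Psi_\zeta(t),\Psi(t))$ by $\int\sqrt{d\mu\,dm_\zeta}$. For real $\zeta$ this
limit is $\mu(\{\zeta\})$, and the bound holds. Let $\Im\zeta<0$. By
(\ref{state}),
$$ \delta\int_0^\infty e^{-\delta t}e^{ist}g_t(s)\,dt=-\phi(s)r(s+i\delta) . $$
These functions lie in the unit ball of $L^2(\R)$ and converge a.e., hence
weakly, as $\delta\to0$. The squared modulus of their limit is
$\pi^{-1}\Im r(s+i0)$, the density of the absolutely continuous part of $\mu$.
Since $\Psi_\zeta(t)$ approaches
$(0,e^{-ist}\sqrt{|\Im\zeta|/\pi}\,/(s-\zeta))$ in norm, the bound follows.

Suppose that $\gamma=0$, and let $p_*$ be the mass (\ref{atom}). Then
$\EE(\zeta_*)\le2\sqrt{1-p_*}\le2\Delta$. For each $\zeta$, the part of $\mu$
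singular to $m_\zeta$ has mass at least $\min(p_*,1-p_*)\ge\Delta^2/2$, so
(\ref{low}) completes the proof of (\ref{main}). Both $|\UU-e^{-i\zeta_*t}|$
and $|\Lambda|$ are at most $2\Delta^2$, which gives (\ref{ampl}).

From now on $\gamma>0$ and $\sigma=\mu_f$. By Lemmas \ref{schur} and
\ref{clark}(i),
$$ \epsilon\le2\Delta,\qquad\Delta\le\sqrt5\,\epsilon\le2\sqrt5\,d(\mu,m) . $$

{\em Lower bound.} The function $bf$ has a double zero at $w$, so
$\int b\,d\mu=0$ by (\ref{herg}). Therefore
\begin{equation}\label{bary}
|b(\bar\zeta)|=\Big|\int b\,d(m_\zeta-\mu)\Big|\le2d(\mu,m_\zeta) .
\end{equation}
The Schur function of $m_\zeta$ is $\overline{b(\bar\zeta)}\,b$, whence
$d(m_\zeta,m)\le\sqrt5\,|b(\bar\zeta)|$. By the triangle inequality,
$\Delta\le2\sqrt5(1+2\sqrt5)\,d(\mu,m_\zeta)\le25\,\EE(\zeta)$.

{\em Upper bound.} Let $\chi=\sqrt{\gamma/\pi}\,/(s-\bar w)$, so that
$|\chi|^2ds=dm$ and $(1+\eta)\chi=\phi/(s-\bar w)$. We claim that for
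polynomials $\psi$ in $b$,
\begin{equation}\label{intertw}
(b\psi-\psi_f)(h)\,e=\big(0,(\psi-\psi_f)(1+\eta)\chi\big).
\end{equation}
By comparison of Taylor coefficients it suffices to check this for $k_z$, which
is a multiple of $\psi=(s-\bar w)/(s-\bar z)$. For this function (\ref{rf})
gives
$$ b\psi-\psi_f=(1-\overline{f(z)})
\Big(1-\frac1{r(\bar z)(s-\bar z)}\Big), $$
and (\ref{intertw}) follows from (\ref{res}).

Notice that $(b\psi)_{bf}=\psi_f$. We apply the first estimate of
Lemma~\ref{clark}(iii) to the pair $f,\psi$ and the second to the pair
$bf,b\psi$. Together with (\ref{intertw}) they yield
\begin{equation}\label{calc}
\|(b\psi)(h)e-(0,\psi\chi)\|\le(\sqrt5+2\sqrt{10})\,\epsilon\,\sup|\psi| .
\end{equation}
Using Fej\'er means on the circle and bounded convergence, we extend
(\ref{calc}) to bounded holomorphic $\psi$ which are continuous up to $\R$. Now
take
$$ b(s)\psi(s)=e^{ist}-e^{iwt},\qquad|\psi|\le2 . $$
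Since $h$ is real, the vector in (\ref{calc}) is the complex conjugate of
$\Psi(t)-\Psi_{\zeta_*}(t)$. Thus
$\EE(\zeta_*)\le4(\sqrt5+2\sqrt{10})\Delta\le35\Delta$.

{\em The amplitude.} With the same $\psi$,
$$ \overline{\UU(t)}-e^{iwt}=\int b\psi\,d(\mu-m),\qquad
\overline{\Lambda(t)}=\int\psi\,d(\sigma-m) . $$
By Lemma~\ref{clark}(ii) these integrals differ by at most $12\epsilon^2$ from
$\int2b\psi\Re(bf)\,dm$ and $\int2\psi\Re f\,dm$, respectively. The last two
integrals both equal $\int\psi\bar f\,dm$, and $24\epsilon^2\le96\Delta^2$.
\QED

For $\gamma>0$ the measures $\sigma$ and $m$ have equal mass. It follows that
for any constant $v_0\ge0$,
\begin{equation}\label{tv}
\Delta^2\le\|\sigma-m\|\le
2\kappa^2\int\frac{|v(s)-v_0|}{|s-\zeta_*|^2}\,ds,\qquad
|\Lambda(t)|\le2\|\sigma-m\| .
\end{equation}

\begin{corollary}\label{lebesgue}
Let $F_0\in\C_+$ and $v_0=\Im F_0/\pi$. Then $\EE(x-\kappa^2F_0)\to0$ as
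$\kappa\to0$ if and only if $F(x+i0)=F_0$ and
\begin{equation}\label{leb}
\lim_{\delta\to0}\frac1\delta\int_{|s-x|<\delta}|v(s)-v_0|\,ds=0 .
\end{equation}
\end{corollary}
{\sl Proof:} Put $\zeta=x-\kappa^2F_0$. If the two conditions hold, then
$\zeta_*=\zeta+o(\kappa^2)$. The integral in (\ref{tv}), with its factor
$\kappa^2$, is comparable to a Poisson mean of $|v-v_0|$ at the Lebesgue point
$x$, so $\Delta\to0$. Moreover, by Plancherel's theorem,
$$ \|\Psi_\zeta(t)-\Psi_{\zeta_*}(t)\|\le|e^{-i\zeta t}-e^{-i\zeta_*t}|
+\big\|\sqrt{2|\Im\zeta|}\,e^{-i\zeta\tau}
-\sqrt{2\gamma}\,e^{-i\zeta_*\tau}\big\|_{L^2(0,\infty)} , $$
which tends to zero uniformly in $t$. Hence $\EE(\zeta)\to0$.

Conversely, let $\EE(\zeta)\to0$. By (\ref{low}) and (\ref{atom}), $\gamma>0$
for small $\kappa$. By (\ref{bary}), $\zeta_*=\zeta+o(\kappa^2)$, that is,
$F(w)\to F_0$. By (\ref{main}), $\|\sigma-m\|\le2\Delta\to0$. Restricting
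$\sigma-m$ to $|s-x|<\kappa^2$ we obtain (\ref{leb}). At $z=x+i\kappa^2$ the
kernel in (\ref{herg}) stays bounded, so (\ref{Ff}) gives
$|F(z)-F(w)|\le C\|\sigma-m\|\to0$. \QED

\begin{remarks}
{\rm (a) Suppose that $\lambda(y,z)=\lambda_0(y)\lambda_1(z)$ and that $u$ is
decreasing, as it is for the one-dimensional crystal of
\cite[Example~2.3]{DEH}. Then $x\mapsto x-u^{-1}(x)$ is a diffeomorphism. By
the theorems of Lebesgue and Fatou the conditions of the corollary hold at
almost every $x$ with $v_x(x)>0$. By dominated convergence, for $\psi_0$
supported in this set the golden-rule solution approximates
$e^{-iHt}(\psi_0,0)$ in norm, uniformly in $t\ge0$. No regularity of $\lambda$
is required.

(b) If $v(x)>0$ and $v(s)-v(x)=O(|s-x|^\theta)$ as $s\to x$, with $0<\theta<1$,
then (b1) holds, and (\ref{ampl}), (\ref{tv}) give
$\sup_t|\UU(t)-e^{-i\zeta_*t}|=O(\kappa^{2\theta})$.

(c) The criterion of the corollary concerns the whole state. For the amplitude
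alone we claim only its sufficiency; the error of $e^{-i\zeta_*t}$ is
determined by (\ref{ampl}) up to $O(\Delta^2)$.}
\end{remarks}

\section{Exponential decay at all times}

For real $E$ put $\UU_E(t)=e^{iEt}\UU(t)$ and
$K_E(t)=\int e^{-i(s-E)t}v(s)\,ds$. Denoting the Laplace transform by a hat, we
have $\hat K_E(p)=-iF(E+ip)$ and
\begin{equation}\label{lap}
\hat\UU_E(p)=-ir(E+ip)=\frac1{p+i(x-E)+\kappa^2\hat K_E(p)} .
\end{equation}
In particular, with $K=K_x$, we have $\UU_x'=-\kappa^2K*\UU_x$, and so
\begin{equation}\label{dyson}
\UU_x(t)=1-\kappa^2\int_0^t(t-\tau)K(\tau)\,d\tau+O(\kappa^4t^4) .
\end{equation}
Let $|\varphi|_\alpha=\sup_{t\ge0}(1+t)^\alpha|\varphi(t)|$. For $\alpha\ge0$
we compare two statements:
\begin{description}
\item{$(E_\alpha)$} there are $A(\kappa),\zeta(\kappa)\in\C$ such that
$|\UU-Ae^{-i\zeta t}|_\alpha=O(\kappa^2)$ as $\kappa\to0$;
\item{$(P_\alpha)$} the equation $\Phi''=-K$ has a solution with
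$|\Phi|_\alpha<\infty$.
\end{description}
The second says that the $\kappa^2$ term in (\ref{dyson}) is an affine function
of time up to $O(t^{-\alpha})$.

\begin{lemma}\label{nec}
$(P_\alpha)$ implies that $F(x+i0)$ exists and equals $i\Phi'(0)$.
$(E_\alpha)$ implies $(P_\alpha)$, and also $A=1+O(\kappa^2)$ and
$\zeta=x-\kappa^2F(x+i0)+o(\kappa^2)$.
\end{lemma}
{\sl Proof:} The first claim follows from
$\hat K(p)=\Phi'(0)+p\Phi(0)-p^2\hat\Phi(p)$ as $p\downarrow0$. Assume
$(E_\alpha)$ and put $a=i(\zeta-x)$. Comparison with (\ref{dyson}) on $[0,1]$
shows that $A-1$ and $a$ are $O(\kappa^2)$. Take any sequence $\kappa\to0$
along which $(A-1)/\kappa^2\to A_1$ and $a/\kappa^2\to a_1$. Then
$\kappa^{-2}(\UU_x-Ae^{-at})$ converges pointwise to
$$ \Phi(t)=-\int_0^t(t-\tau)K(\tau)\,d\tau-A_1+a_1t . $$
This function satisfies $(P_\alpha)$, and $a_1=\Phi'(0)=-iF(x+i0)$ does not
depend on the sequence. \QED

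To prove a converse we use, for $\alpha>0$, the Banach space $X_\alpha$ of
absolutely continuous functions on $[0,\infty)$ with the norm
$\|\varphi\|_\alpha=|\varphi|_\alpha+\|\varphi'\|_{L^1}$. Let
$\varphi\star\psi$ be the primitive of $\varphi'*\psi'$ which vanishes at
infinity. Splitting the region $\tau+\tau'>t$ at $t/2$ we get
\begin{equation}\label{star}
(\varphi\star\psi)(t)=\int_0^{t/2}
\big[\varphi'(\tau)\psi(t-\tau)+\psi'(\tau)\varphi(t-\tau)\big]\,d\tau
-\varphi(\tfrac t2)\psi(\tfrac t2),
\end{equation}
so that $\|\varphi\star\psi\|_\alpha\le
C_\alpha\|\varphi\|_\alpha\|\psi\|_\alpha$.

Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to one on $[0,1]$ and to zero on
$[2,\infty)$. Given $T>0$ and $a\in\C$, put $\chi_T(\tau)=\chi_0(\tau/T)$ and
$$ B\varphi=\int_0^\infty\chi_T(\tau)e^{a\tau}\varphi'(\tau)\,d\tau,\qquad
S\varphi(t)=\int_0^te^{-a(t-\tau)}\varphi'(\tau)\,d\tau-e^{-at}B\varphi . $$
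The number $B\varphi$ replaces the value of $\widehat{\varphi'}$ at $-a$, which
need not exist. We have
\begin{equation}\label{Shat}
\widehat{S\varphi}=\frac{\widehat{\varphi'}-B\varphi}{p+a},\qquad
(S\varphi)'=\varphi'-aS\varphi .
\end{equation}
Integration by parts gives a formula which defines $S$ on continuous functions,
\begin{equation}\label{Sparts}
S\varphi(t)=\varphi(t)-\int_0^\infty e^{-a(t-\tau)}
\big[a(1_{\tau<t}-\chi_T(\tau))-\chi_T'(\tau)\big]\varphi(\tau)\,d\tau .
\end{equation}

\begin{lemma}\label{Slem}
Let $|a|\le2/T$ and $\Re a\ge1/(2\ell T)$, where $\ell\ge1$. With $C$ depending
only on $\alpha$ and $\ell$,
$$ |B\varphi|+\|S\varphi\|_\alpha\le C\|\varphi\|_\alpha,\qquad
|S\varphi|_\alpha\le C|\varphi|_\alpha,\qquad
|S(\varphi')-\varphi'|_\alpha\le CT^{-1}|\varphi|_\alpha , $$
the last estimate for $\varphi\in C^1$.
\end{lemma}
{\sl Proof:} Clearly $|B\varphi|\le e^4\|\varphi'\|_{L^1}$. The functions
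$1_{\tau<t}-\chi_T$, $\chi_T'$, $\chi_T''$ vanish outside the set
$\Omega_t=\{\tau:\,t\le\tau\le2T\mbox{ or }T\le\tau\le t\}$. On this set
$$ |e^{-a(t-\tau)}|\le e^5e^{-|t-\tau|/(2\ell T)},\qquad
\frac{1+t}{1+\tau}\le1+\frac{|t-\tau|}T . $$
Hence the map $\varphi\mapsto\mathcal N\varphi(t)=
T^{-1}\int_{\Omega_t}|e^{-a(t-\tau)}\varphi(\tau)|\,d\tau$ is bounded in $L^1$
and in $|\cdot|_\alpha$, uniformly in $T$. The first two estimates follow from
$|aS\varphi|\le2\mathcal N(\varphi')$, (\ref{Shat}), and
$|S\varphi-\varphi|\le C\mathcal N\varphi$. For the third, (\ref{Sparts}) and
one more integration by parts give
$$ S(\varphi')-\varphi'=-aS\varphi
-\int_0^\infty e^{-a(t-\tau)}(a\chi_T'+\chi_T'')\varphi\,d\tau , $$
and the last term is bounded by $CT^{-1}\mathcal N\varphi$. \QED

\begin{proposition}\label{alg}
Given $\alpha>0$ and $\ell\ge1$, there are $c,C>0$ with the following property.
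Let $\Phi_E\in X_\alpha$ solve $\Phi_E''=-K_E$, put
$$ a_0=i\big(x-E-\kappa^2F(E+i0)\big),\qquad
\varepsilon=\kappa^2\|\Phi_E\|_\alpha , $$
and suppose that $|a_0|\le\ell\Re a_0$ and $\varepsilon\le c$. Then there are
$A,a$ such that $|A-1|\le C\varepsilon$, $|a-a_0|\le C\varepsilon|a_0|$, and
$$ \|\UU_E-Ae^{-at}\|_\alpha\le C\varepsilon,\qquad
\|\UU_E-Ae^{-at}-\kappa^2S^2\Phi_E\|_\alpha\le C\varepsilon^2 . $$
Here $S$ corresponds to $a$ and $T=1/|a_0|$, and it is the identity if $a_0=0$.
\end{proposition}
{\sl Proof:} Since $\hat K_E=\Phi_E'(0)-p\widehat{\Phi_E'}$, the denominator in
(\ref{lap}) is $a_0+p-\kappa^2p\widehat{\Phi_E'}$. Let $a_0\ne0$. On the disc
$|a-a_0|\le|a_0|/(2\ell)$ Lemma~\ref{Slem} applies and
$\kappa^2|B\Phi_E|\le C\varepsilon$. For small $c$ the continuous map
$a\mapsto a_0/(1-\kappa^2B\Phi_E)$ therefore has a fixed point $a$ in this
disc, and $|a-a_0|\le C\varepsilon|a_0|$. If $a_0=0$, we take $a=0$ and
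$B\varphi=-\varphi(0)$, for which (\ref{Shat}) holds with $S$ the identity.

In both cases (\ref{Shat}) gives the factorization
\begin{equation}\label{fact}
a_0+p-\kappa^2p\widehat{\Phi_E'}=(p+a)(1-\kappa^2\hat q),\qquad
q:=(S\Phi_E)' .
\end{equation}
For small $c$ the series
$\Theta=\sum_{n\ge1}(\kappa^2S\Phi_E)^{\star n}$ converges in $X_\alpha$. It
satisfies $\|\Theta-\kappa^2S\Phi_E\|_\alpha\le C\varepsilon^2$ and
$(1-\kappa^2\hat q)^{-1}=1+\widehat{\Theta'}$. By (\ref{Shat}) once more,
$\hat\UU_E=(1+B\Theta)/(p+a)+\widehat{S\Theta}$, that is,
\begin{equation}\label{rep}
\UU_E=Ae^{-at}+S\Theta,\qquad A=1+B\Theta .
\end{equation}
The estimates now follow from Lemma~\ref{Slem}. \QED

\begin{theorem}\label{equiv}
Assume (b1). Then $(E_\alpha)$ implies $(P_\alpha)$ for every $\alpha\ge0$, and
$(P_\alpha)$ implies $(E_\alpha)$ in each of the following cases:
\begin{description}
\item{(i)} $\alpha>2$;
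\item{(ii)} $\alpha>1$ and $v$ has compact support;
\item{(iii)} $\alpha>0$ and $\Phi'\in L^1$;
\item{(iv)} $\alpha=0$ and
$\int(\sqrt{v(s)}-\sqrt{v_0})^2(s-x)^{-2}ds<\infty$, where $v_0=\Im F_0/\pi$.
\end{description}
\end{theorem}
{\sl Proof:} Necessity is Lemma~\ref{nec}. Case (iii) is
Proposition~\ref{alg} with $E=x$, $a_0=-i\kappa^2F_0$, $\ell=|F_0|/\Im F_0$ and
$\zeta=x-ia$. We reduce (i) and (ii) to it.

In case (i), Taylor's formula gives
$|\Phi'(t)|\le2\delta^{-1}\sup_{[t,t+\delta]}|\Phi|+\delta\|v\|_{L^1}/2$.
Choosing $\delta=(1+t)^{-\alpha/2}$ we see that $\Phi'\in L^1$.

In case (ii), extend $\Phi$ to $\R$ as a solution of $\Phi''=-K$; it grows at
most quadratically. There is a Schwartz function $k$ with $K*k=K$. The function
$\Phi*k-\Phi$ is affine and vanishes at $+\infty$, so it is zero. Thus
$\Phi'=\Phi*k'=O(t^{-\alpha})$ as $t\to+\infty$.

In case (iv) we use Theorem~\ref{twosided}. By Proposition~\ref{reson},
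$a=i(\zeta_*-x)$ satisfies $|a|\le C\Re a$, so $|s-x|\le C|s-\zeta_*|$. The
unit vector $\phi/(s-\zeta_*)$ is therefore within $O(\kappa)$ of
$\kappa\sqrt{v_0}/(s-\zeta_*)$, and hence also of its normalization
$\sqrt{\gamma/\pi}/(s-\zeta_*)$. Thus $\Delta^2=O(\kappa^2)$, and it remains to
bound $\Lambda$. From its definition and $\kappa^2\Im F(w)=\gamma$, the Laplace
transform of $e^{ixt}\Lambda(t)$ is
$$ -\kappa^2\,\frac{\hat K(p)-\hat K(\bar a)}{(p+a)^2}
=\kappa^2\,\frac{p^2\hat M(p)-\bar a^2\hat M(\bar a)}{(p+a)^2},\qquad
M:=\Phi-\Phi(0) . $$
Here $M$ is bounded, $p/(p+a)$ is the transform of a measure of norm
$1+|a|/\Re a$, and $|\bar a^2\hat M(\bar a)te^{-at}|\le(|a|/\Re a)^2\sup|M|$.
Consequently $\Lambda=O(\kappa^2)$ uniformly in $t$. \QED

We now return to the whole band, where the golden-rule rate may vanish at some
energies. Consider the following assumptions, with bounds independent of
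$x\in I_1$:
\begin{description}
\item{\em (b2)} $v_x$ is continuous on $\R$, and $v_x,v_x',v_x''$ are bounded on
$(s_x,\infty)$;
\item{\em (b3)} for some $R>0$, $v_x$ is bounded in $C^4([x-R,x+R])$;
\item{\em (b4)} $F$ has a bounded analytic continuation from $\C_+$ to the disc
$|z-x|<2R$.
\end{description}
Clearly (b4) implies (b3). The hypotheses of \cite[Thm~5.5]{DEH} include (b2),
and they imply (b4) by \cite[Lemma~5.4]{DEH}.

\begin{corollary}\label{band}
Assume (b2) and (b3). There are $\kappa_0,C>0$ such that for $\kappa<\kappa_0$,
all $x\in I_1$ and all $t\ge0$,
\begin{equation}\label{new}
|\UU(t,x)-A(x,\kappa)e^{-i\zeta(x,\kappa)t}|\le\frac{C\kappa^2}{(1+t)^2}
\end{equation}
with suitable $A$ and $\zeta$. Under (b4) one can take for $\zeta$ the pole of
the continuation of $r$ near $x$, and $A=(1+\kappa^2F'(\zeta))^{-1}$, as in
(\ref{DEH}). If $v_x'(s_x+)\ne0$, the exponent $2$ cannot be increased for any
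choice of $A$ and $\zeta$.
\end{corollary}
{\sl Proof:} Split $v=v_1+v_2$ by a smooth cut-off, with $v_1$ supported in
$|s-x|<R$ and $v_2=0$ for $|s-x|\le R/2$. Let $|E-x|\le R/4$. The contribution
of $v_1$ to $K_E$ is $O((1+t)^{-4})$. Integrating it twice from infinity we get
a contribution to $\Phi_E$ which is bounded in $X_2$.

The contribution of $v_2$ to $\Phi_E$ is
$\int e^{-i(s-E)t}v_2(s)(s-E)^{-2}ds$. It is $O((1+t)^{-2})$, because the
second derivative of $v_2/(s-E)^2$ is an integrable function plus a point mass
at $s_x$. Its time derivative is integrable, because $v_2/(s-E)$ belongs to the
Sobolev space $H^1(\R)$. Thus $\|\Phi_E\|_2\le C$ uniformly in $x$ and $E$.

The function $F(E+i0)$ is continuous and uniformly bounded for $|E-x|\le R/4$,
so for small $\kappa$ we can solve $E=x-\kappa^2\Re F(E+i0)$. Then
$a_0=\pi\kappa^2v(E)\ge0$, and Proposition~\ref{alg} with $\ell=1$ gives
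(\ref{new}).

Assume (b4). For $|p|\le R$ the denominator in (\ref{lap}) equals
$a_0+p(1+O(\kappa^2))$. It has a single zero $-a_1$ there, with
$a_1=a_0(1+O(\kappa^2))$, and the residue of $\hat\UU_E$ is $A_1=1+O(\kappa^2)$.
By the maximum principle $\hat\UU_E-A_1/(p+a_1)=O(\kappa^2)$ in this disc. If
$a_0=0$, then $a=a_1=0$ and $A=\lim_{p\downarrow0}p\,\hat\UU_E=A_1$. Otherwise
we differentiate $\hat\UU_E$ twice and use (\ref{new}) to obtain
$$ \frac A{(p+a)^3}-\frac{A_1}{(p+a_1)^3}=O(\kappa^2/a_0)
\qquad\mbox{for }p=a_0,\ 2a_0 . $$
Hence $A^{-1/3}(p+a)-A_1^{-1/3}(p+a_1)=O(\kappa^2a_0^3)$ at both points. It
follows that $A-A_1=O(\kappa^2a_0^2)$ and $a-a_1=O(\kappa^2a_0^3)$, and so
$$ |Ae^{-at}-A_1e^{-a_1t}|\le C\kappa^2a_0^2(1+a_0t)e^{-a_0t/2}
\le C\kappa^2(1+t)^{-2} . $$

Finally, by the Riemann--Lebesgue lemma only the point mass at $s_x$
contributes to $\Phi$ at the order $t^{-2}$. If it is nonzero, $(P_\alpha)$
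fails for $\alpha>2$, and so does $(E_\alpha)$. \QED

It remains to show that the ranges in Theorem~\ref{equiv} are the right ones.

\begin{proposition}\label{sharp}
For every $\alpha\in[0,2]$ there is a non-negative $v\in L^1$, with support
bounded below, which satisfies (b1) and $(P_\alpha)$ but not $(E_\alpha)$. For
$\alpha\le1$ it can be chosen bounded and compactly supported.
\end{proposition}
{\sl Proof:} Put $x=0$. Fix an even non-negative $\beta\in C_0^\infty(-1,1)$
which has integral one and equals one near the origin. Its contribution to
$\Phi$ decays rapidly. A summand $q$ of $v$ which vanishes near the origin
contributes $\Phi^q(t)=\int e^{-ist}q(s)s^{-2}ds$. We denote by $F_q$ the
contribution of $q$ to $F(\cdot+i0)$.

A real zero of $D(\xi)=-\xi-\kappa^2F(\xi)$ outside the support of $v$ is an
atom of $\mu$. For $\alpha>0$, $(E_\alpha)$ allows at most one atom, since
$\mu(\{\xi\})$ is the time average of $e^{i\xi t}\UU(t)$.

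{\em Case $0<\alpha\le1$.} Let $v$ be the indicator of $[-1,1]$. Then
$F_0=i\pi$ and $\Phi=O(1/t)$. As $F$ diverges at $\pm1$, $D$ has a zero on each
side of the interval for every $\kappa$.

{\em Case $1<\alpha<2$.} Let $T_j=j^32^j$ and
$$ v(s)=\beta(s)+\sum_{j\ge3}j^{-2}T_j\,\beta(T_j(s-2^j)) . $$
The $j$-th term adds at most $Cj^{-2}4^{-j}T_j^\alpha$ to $|\Phi|_\alpha$, and
these numbers are summable. We have $F(2^j+2/T_j)\le-j2^j/3+O(1)$ and
$F(2^j+1)=O(1)$. For every $\kappa$ and all large $j$, $D$ changes sign between
these two points.

{\em The cases $\alpha=0,2$} are treated by iteration, starting from $v=\beta$.
Given the current $v$ and $\delta\in(0,1)$, we shall add a smooth compactly
supported $q$, vanishing near the origin, with $v+q\ge0$ and
$\|q\|_{L^1}+|\Phi^q|_\alpha\le C\delta$. The new amplitude $\tilde\UU$ will
satisfy
\begin{equation}\label{bad}
(1+t)^\alpha|\tilde\UU(t)|>c\qquad
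\mbox{for some }\kappa<\delta\mbox{ and }t>\kappa^{-4},
\end{equation}
where $c,C>0$ are the same at all steps. The amplitude depends continuously on
$v\in L^1$. If the successive $\delta$'s decrease fast enough, all the
inequalities (\ref{bad}) therefore survive in the limit. The limiting density
satisfies $(P_\alpha)$, and $\Im F_0=\Re\Phi'(0)=\pi$ because each
$(\Phi^q)'(0)$ is imaginary. By Lemma~\ref{nec}, $(E_\alpha)$ would make the
left-hand side of (\ref{bad}) tend to zero.

For small $\kappa$ the current $r(\cdot+i0)$ is smooth and $O(1/|s|)$, and
$\UU$ decays rapidly. If $|\kappa^2rF_q|\le3/4$ on $\R$, then
\begin{equation}\label{pert}
\tilde\UU(t)-\UU(t)=\frac1\pi\int e^{-ist}\,
\Im\sum_{k\ge1}\kappa^{2k}r^{k+1}F_q^k\,ds .
\end{equation}
Recall that $F_q$ is $2\pi i$ times the positive-frequency part of $q$.

{\em Case $\alpha=0$.} Fix a nonzero $\theta_0\in C_0^\infty(1,2)$ with
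$0\le\theta_0\le1/4$. Take $\kappa$ so small that $v=1$ on $[0,2\kappa^2]$, and
put $\theta(s)=\theta_0(s/\kappa^2)$ and
$$ q=\theta(\cos S_1+\cos S_2),\qquad S_1=Ns^2,\quad S_2=N^2s-Ns^2,\quad
t=N^2 . $$
Then $\|q\|_{L^1}\le\kappa^2$. As $N\to\infty$, van der Corput's lemma gives
$|\Phi^q|_0\to0$ and $F_q(0)\to0$, so $F_0$ can be kept as close to $i\pi$ as
we wish through all the steps. Integration by parts gives
$F_q=i\pi\theta(e^{iS_1}+e^{iS_2})+o(1)$ uniformly on $\R$. On the support of
$\theta$ we have $\kappa^2|r|\le1/\pi$, so (\ref{pert}) applies. Its only
non-oscillating term comes from $e^{iS_1}e^{iS_2}=e^{ist}$, whence
$\tilde\UU(N^2)\to i\pi\kappa^4\int r^3\theta^2ds$. For small $\kappa$ this is
close to $-i\pi\int\theta_0(y)^2(y+F_0)^{-3}dy$. The last integral is bounded
away from zero, since the argument of $(y+i\pi)^3$ varies by less than $\pi/2$
on $[1,2]$. This proves (\ref{bad}).

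{\em Case $\alpha=2$.} We add $q$ in two stages. For an integer $J$ and a large
$Q$ put $s_j=2^jQ$, $T_j=s_j\sqrt J$, and
$$ q_1(s)=\frac\delta J\sum_{j=1}^JT_j\,\beta(T_j(s-s_j)) . $$
Then $\|q_1\|_{L^1}=\delta$ and
$t^2|\Phi^{q_1}(t)|\le C\delta\sum_j(t/T_j)^2(1+t/T_j)^{-3}\le C\delta$. Also
$|F_{q_1}(s)|\le C\delta(1+|s|)$. Hence we can fix $\kappa<\delta$,
independently of $J$ and $Q$, such that the function $r$ belonging to $v+q_1$
is smooth and $O(1/|s|)$ on $\R$. For $s=s_j+y/T_j$ and $|y|\le1$,
\begin{equation}\label{sr}
s\,r(s)\to-\big(1+\kappa^2\delta J^{-1/2}F_\beta(y)\big)^{-1}
\qquad(Q\to\infty)
\end{equation}
uniformly in $y$. Fix a real $\vartheta\in C_0^\infty(\{\beta>0\})$ with
$\int\vartheta=0$ and $\int\vartheta\beta\ne0$, and put
$$ \theta(s)=\delta s^2\sum_{j=1}^JT_j\,\vartheta(T_j(s-s_j)),\qquad
q_2(s)=t^{-2}\theta(s)\cos ts . $$
For large $t$ we have $v+q_1+q_2\ge0$ and $\|q_2\|_{L^1}\le\delta$. The Fourier
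transform of $\vartheta$ is $O(\min(|\tau|,\tau^{-2}))$, and summing over the
dyadic scales $T_j$ we get
$$ |\Phi^{q_2}(\tau)|\le C\delta t^{-2}\min\big(1,T_J^2(\tau-t)^{-2}\big),
\qquad\tau\ge0 . $$
So $|\Phi^{q_2}|_2\le C\delta$ for $t\ge T_J$. Since
$F_{q_2}=i\pi t^{-2}\theta e^{ist}+O(t^{-3})$, formula (\ref{pert}) applied to
$v+q_1$ and $q_2$ gives
$t^2\tilde\UU(t)\to\frac12\kappa^2\int r^2\theta\,ds$ as $t\to\infty$. By
(\ref{sr}),
$$ \lim_{Q\to\infty}\int r^2\theta\,ds
=-2\kappa^2\delta^2\sqrt J\int\vartheta F_\beta\,dy+O(1) , $$
and $\Im\int\vartheta F_\beta=\pi\int\vartheta\beta\ne0$. Choosing $J$, then
$Q$, then $t$ large, we obtain (\ref{bad}) with $c=1$. \QED

\section{Long time behavior}

The representation (\ref{rep}) identifies the remainder as well as bounding it.
A singularity of $v$ at an energy $s_j\ne x$, a threshold for instance,
produces an oscillating power in $\Phi$. We therefore assume that
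\begin{description}
\item{\em (b5)} for some $\alpha>0$ the equation $\Phi''=-K$ has a solution
$\Phi\in X_\alpha$ with
$$ \Phi(t)=t^{-\alpha}\Big(\sum_{j=1}^nc_je^{-i(s_j-x)t}+o(1)\Big),
\qquad t\to\infty , $$
where the real numbers $s_j\neq x$ are distinct.
\end{description}

\begin{theorem}\label{tail}
Assume (b1) and (b5). There are $A=1+O(\kappa^2)$ and
$\zeta=x-\kappa^2F_0+O(\kappa^4)$ such that, as $\kappa\to0$,
\begin{equation}\label{unif}
\sup_{t\ge0}\,(1+t)^\alpha
\big|\UU(t)-Ae^{-i\zeta t}-\kappa^2e^{-ixt}\Phi(t)\big|=o(\kappa^2) .
\end{equation}
For each sufficiently small fixed $\kappa$, as $t\to\infty$,
\begin{equation}\label{fixed}
\UU(t)=\kappa^2t^{-\alpha}
\Big(\sum_{j=1}^nc_j(s_j-x)^2r(s_j+i0)^2e^{-is_jt}+o(1)\Big).
\end{equation}
\end{theorem}
{\sl Proof:} We use Proposition~\ref{alg} with $E=x$, so that $T\to\infty$ as
$\kappa\to0$. Put $p_j=-i(s_j-x)$. The function $\Phi$ differs by
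$o(t^{-\alpha})$ from the derivative of
$(1+t)^{-\alpha}\sum_jc_je^{p_jt}/p_j$. A continuous function which is
$o(t^{-\alpha})$ is a limit in $|\cdot|_\alpha$ of compactly supported ones.
Hence $\Phi$ can be approximated in $|\cdot|_\alpha$ by derivatives $\varphi'$
with $|\varphi|_\alpha<\infty$. By Lemma~\ref{Slem},
$|S\Phi-\Phi|_\alpha\to0$ and then $|S^2\Phi-\Phi|_\alpha\to0$. This proves
(\ref{unif}).

Now fix $\kappa$. The functions $\varphi\in X_\alpha$ of the form
$t^{-\alpha}(\sum_jc_j(\varphi)e^{p_jt}+o(1))$ constitute a closed subspace, on
which the coefficients $c_j(\cdot)$ are continuous. By dominated convergence in
(\ref{Sparts}) and (\ref{star}), this subspace is preserved by $S$ and $\star$,
and
$$ c_j(S\varphi)=\frac{p_j\,c_j(\varphi)}{p_j+a},\qquad
c_j(\varphi\star\psi)=c_j(\varphi)\widehat{\psi'}(p_j)
+c_j(\psi)\widehat{\varphi'}(p_j) . $$
Summing the series for $\Theta$ and using (\ref{fact}) and (\ref{lap}), we find
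$$ c_j(S\Theta)=\frac{\kappa^2c_j\,p_j^2}{(p_j+a)^2(1-\kappa^2\hat q(p_j))^2}
=\kappa^2c_j(s_j-x)^2r(s_j+i0)^2 . $$
Since $\Re a>0$, (\ref{fixed}) follows from (\ref{rep}). \QED

\begin{remarks}
{\rm (a) Let $s_x<x$, and let $v(s)=(s-s_x)^{\alpha-1}\tilde v(s)$ for $s>s_x$,
with $\tilde v\in C_0^\infty(\R)$ and any real $\alpha>1$. The standard endpoint
expansion of Fourier integrals gives (b5) with $n=1$, $s_1=s_x$ and
$$ c_1=\Gamma(\alpha)e^{-i\pi\alpha/2}\,\tilde v(s_x)(s_x-x)^{-2} . $$
Here $K$ itself decays only as $t^{-\alpha}$, and the remainder has the same
order. Under the hypotheses of \cite[Thm~6.8]{DEH} one obtains (b5) by writing
$\Phi$ as the integral of $e^{-i(s-x)t}v(s)(s-x)^{-2}$ along a ray from $s_x$
into the lower half-plane. For small $\kappa$, (\ref{fixed}) then reproduces
that theorem, and (\ref{unif}) adds uniformity in the coupling.

(b) Suppose that $n=1$ and $c_1\ne0$, and put
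$$ t_*=\frac{(1+\alpha)\ln\kappa^{-2}}{\kappa^2\Im F_0} . $$
Fix $\delta\in(0,1)$ and let $\kappa\to0$. By (\ref{unif}),
$\UU(t)/e^{-i\zeta t}\to1$ uniformly for $0\le t\le(1-\delta)t_*$, while
$\UU(t)/(\kappa^2c_1t^{-\alpha}e^{-is_1t})\to1$ uniformly for
$t\ge(1+\delta)t_*$. Thus $t_*$ is asymptotically the time at which the
exponential law ends. The bound (\ref{DEH}) reaches only the time obtained by
putting $\alpha=1$ in this formula.}
\end{remarks}

\end{document}
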